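\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\f}{\mathfrak f}
\newcommand{\g}{\mathfrak g}
\newcommand{\hf}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Flag}{\operatorname{Flag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title[Homogeneous equations of $\fsl_3$-type]{An Elementary Classification of Homogeneous Linear Differential Equations of $\fsl_3$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Osculating map, contact manifold, linear differential equations, homogeneous submanifold, adjoint variety}
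\subjclass[2020]{Primary 53A55; Secondary 53A20, 53C30, 53D10}

\begin{abstract}
Doubrov and Morimoto showed that the locally homogeneous osculating embeddings of $\fsl_3$-type are described by seven kinds of linear systems on a contact 3-manifold. We give a short proof, which includes the existence of the models and the determination of their symmetry algebras. The invariant quadratic form reduces the compatibility conditions to a few scalar products. Cartan connections, Lie algebra cohomology and computer algebra are not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{0. Introduction}

Since Wilczynski~\cite{W}, hyperbolic surfaces in $P^3$ have been studied through a pair of second order linear equations, one for each asymptotic direction. The homogeneous surfaces were classified in~\cite{NS,DSV,DDKR}, and algebraic methods for such classifications are developed in~\cite{DK}. Doubrov, Machida and Morimoto~\cite{DMM} extended the correspondence between submanifolds and linear equations to osculating maps
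\[
\varphi\colon (M,\f)\to L/\phi^0L\subset\Flag(V,\phi)
\]
of filtered manifolds. In the class attached to the adjoint representation of $\fsl(3,\R)$, the source is a contact 3-manifold, $V$ has dimension $8$, and $L=O(5,3)$. The equations read
\begin{equation}\label{sys}
X^2u=\alpha Xu+aYu+cu,\qquad Y^2u=\beta Yu+bXu+du,
\end{equation}
where the vector fields $X,Y$ span the contact distribution.

The homogeneous members of this class were found by Doubrov and Morimoto~\cite{DM}. Their proof, the only one known to us, starts from the normal extrinsic Cartan connection of~\cite{DMM}. It decomposes $\fso(5,3)$ under $\fsl(3,\R)$, applies Kostant's theorem, computes the whole structure function, and then solves the structure equations in degrees $1$ to $6$, separately for $ab\ne0$ and $ab=0$. The last degrees of the first case rest on a long verification that is not printed, and the second case was done mostly in Maple.

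The purpose of this paper is to prove their theorem by a calculation short enough to be printed in full. We use three devices. First, we work directly with the derivatives of $u$, corrected by the traces of $\ad X$ and $\ad Y$ so that most cross terms cancel. One frame then serves all the non-flat cases. Second, symmetries are skew-symmetric operators on $V$, so each unknown coefficient and each obstruction can be read from a single scalar product. Third, the Bianchi identity reduces the equations of degrees $5$ and $6$ to a $2\times2$ linear system. This settles the case $ab\ne0$ and leaves one number to be computed when $ab=0$.

The result is the following; the definitions are recalled in Section~\ref{s:geom}.

\begin{thm}[Doubrov--Morimoto]\label{main}
Every osculating embedding of $\fsl_3$-type whose symmetry algebra is locally transitive is locally $L$-equivalent to the embedding given by one of the systems below.
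\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|}
\hline
& \textup{System} & \textup{Symmetry algebra}\\ \hline
$(O)$ & $Z_1^2u=Z_2^2u=0$ & $\fsl(3,\R)$\\ \hline
$(I_0)$ & $Z_1^2u=0,\quad Z_2^2u=6Z_1u$ & \textup{solvable, dim $4$}\\ \hline
$(I_1)$ & $Z_1^2u=0,\quad Z_2^2u=6Z_1u+2P_2Z_2u-(\frac{24}{25}P_2^2\pm1)u$ & \textup{solvable, dim $3$}\\ \hline
$(I_2)$ & $Z_1(Z_1\pm2)u=0,\quad Z_2^2u=6Z_1u\pm9u$ & \textup{solvable, dim $3$}\\ \hline
$(II_0)$ & $Z_1^2u=-6Z_2u,\quad Z_2^2u=6Z_1u$ & $\fsl(2,\R)$\\ \hline
$(II_1)$ & $(Z_1-P_1)^2u=-6(Z_2-P_2)u+(P_1^2+3P_2)u,$ & \textup{solvable, dim $3$}\\
& $(Z_2-P_2)^2u=6(Z_1-P_1)u+(P_2^2-3P_1)u,$ & \\
& $P_1P_2=-9$ & \\ \hline
$(II_2)$ & $(Z_1-P_1)^2u=-6(Z_2-P_2)u+(\frac14P_1^2+3P_2)u,$ & \textup{solvable, dim $3$}\\
& $(Z_2-P_2)^2u=6(Z_1-P_1)u+(\frac14P_2^2-3P_1)u,$ & \\
& $P_1P_2=-144$ & \\ \hline
\end{tabular}
\end{center}
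In this table $P_1,P_2\in\R$, and $Z_1,Z_2$ are left-invariant vector fields spanning a contact distribution on a 3-dimensional Lie group, with the brackets given in Section~\ref{s:summary}. Conversely, each of these systems has an 8-dimensional solution space and defines such an embedding, whose full symmetry algebra is as indicated.
\end{thm}

Section~\ref{s:geom} treats the case $a=b=0$. In Section~\ref{s:trans} we show that in all other cases there is a simply transitive algebra of symmetries. Section~\ref{s:simple} contains the main calculation. Section~\ref{s:special} finds the parameters for which a fourth symmetry appears, and Section~\ref{s:summary} assembles the table.

We keep three ideas from~\cite{DM}: the division into cases by the vanishing of $a$ and $b$, the use of their weights to bound the stabilizer, and the detection of special parameters through subalgebras of the 4-dimensional algebra. No result of that paper is assumed. Using the Bianchi identity to eliminate curvature components is standard in Cartan geometry. The relation between the system with $a=b=0$ and infinitesimal symmetries is also known; see~\cite{Ma} for its CR counterpart. The proof quotes two classical facts.
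\begin{enumerate}
\item[(A)] Let $\g_-\subset\fsl(3,\R)$ be generated by $e_1=E_{21}$ and $e_2=E_{32}$. The quotient of $U(\g_-)$ by the left ideal generated by $e_1^2,e_2^2$ is the adjoint module, so it has dimension $8$ \cite[\S21.4]{H}.
\item[(B)] (Lie) The point symmetry algebra of a second order ordinary differential equation has dimension at most $8$. If the dimension is $8$, the equation is locally point equivalent to $v''=0$ \cite[Chapters 6 and 12]{O}.
\end{enumerate}

\section{Osculating maps of $\fsl_3$-type}\label{s:geom}

\subsection{The flag and the equations}
Everything is smooth and local near a point $o\in M$. Let $V=\fsl(3,\R)$ with the form $\ip{A}{B}=\tr AB$ of signature $(5,3)$, and let $L=O(V)$. Consider the basis
\begin{equation}\label{model}
E_{13};\quad E_{23},\ -E_{12};\quad E_{11}-E_{22},\ E_{33}-E_{22};\quad E_{21},\ -E_{32};\quad E_{31}.
\end{equation}
It is obtained by applying $1$; $e_1,e_2$; $e_1e_2,e_2e_1$; $e_1e_2e_1,e_2e_1e_2$; $e_1e_2e_1e_2$ to $E_{13}$. The semicolons mark the standard flag $\phi$.

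A map $\varphi\colon M\to L/\phi^0L$ is a family of flags $F_0\subset\dots\subset F_4=V$ of dimensions $1,3,5,7,8$ with $F_3=F_0^\perp$ and $F_2=F_1^\perp$. It is \emph{osculating} if differentiation along the contact distribution $\f^{-1}$ sends sections of $F_i$ to sections of $F_{i+1}$. Then $\bigoplus F_i/F_{i-1}$ is a module over the Heisenberg algebra $\gr\f$. The map is \emph{of $\fsl_3$-type} if at each point some element of $L$, together with an isomorphism $\g_-\cong\gr\f$, identifies the $\g_-$-module $V$ with this module. Equivalence is taken with respect to $L$ and contact transformations of $M$.

Let $u$ be a nowhere zero section of $F_0$. The following properties are read off from~\eqref{model}. The space $F_i$ is spanned by the derivatives of $u$ of order at most $i$ along $\f^{-1}$. There are exactly two line fields $\R X,\R Y\subset\f^{-1}$ along which the second derivative of $u$ lies in $F_1$; they are called \emph{asymptotic}. Thus $u$ satisfies a system~\eqref{sys}. Finally, $u$ can be scaled, uniquely up to sign, so that for any $s\equiv XYu$ and $t\equiv YXu \pmod{F_1}$
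\begin{equation}\label{gram}
\ip ss=\ip tt=2,\qquad \ip st=1.
\end{equation}
We always use this scaling, and we put
\[
\sigma=2t-s,\qquad \sigma'=2s-t,\qquad\text{so that}\quad \ip\sigma s=0,\quad\ip\sigma t=3.
\]

Rescaling $X,Y$ by functions $\lambda,\mu$, and $u$ by any function, acts on the coefficients $a,b$ by
\begin{equation}\label{weights}
(a,b)\mapsto(\lambda^2\mu^{-1}a,\ \mu^2\lambda^{-1}b).
\end{equation}

\begin{prop}\label{p:unique}
The solution space of~\eqref{sys} is spanned by the eight components of $u$, and the system determines $\varphi$ up to $L$.
\end{prop}

\begin{proof}
The components are independent, since the derivatives of $u$ span $V$. By (A) and induction on the order, all derivatives of a solution are expressed linearly through eight of them. So there are no other solutions, and $\varphi$ is determined up to $GL(V)$.

It remains to show that a symmetric form $B$ on $V$ with $B(F_1,F_2)=0$ at all points is a multiple of $\ip\cdot\cdot$. Indeed, a linear equivalence between two such maps then multiplies $\ip\cdot\cdot$ by a constant. This constant is positive because of the signature, so the equivalence is a scalar multiple of an element of $L$.

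Take $s=XYu$ and $t=YXu$. Then $X\sigma=YX^2u-[X,[X,Y]]u\in F_2$, and hence $B(\sigma,s)=-B(X\sigma,Yu)=0$. Likewise $B(\sigma',t)=0$. Therefore $B=f\ip\cdot\cdot$ on $F_2$ for a function $f$. Differentiating $B(\sigma,\sigma)=f\ip\sigma\sigma$ along $X$ gives $Xf=0$. Likewise $Yf=0$, so $f$ is constant. The form $B-f\ip\cdot\cdot$ vanishes on $F_2\times F_2$. By differentiation it vanishes on $F_1\times F_3$, and then on $F_0\times V$. As the values of $u$ span $V$, it is zero.
\end{proof}

The \emph{symmetry algebra} $\hf$ consists of the elements of $\fso(V)$ whose vector fields on the flag variety are tangent to $\varphi(M)$. It acts faithfully on $M$: an element acting trivially has every value of $u$ as an eigenvector, with an eigenvalue that is constant by continuity, so it is scalar and hence zero.

\subsection{The case of vanishing $a$ and $b$}

\begin{prop}\label{p:flat}
If $a=b=0$ identically, then $\varphi$ is given by the system $(O)$, and $\hf\cong\fsl(3,\R)$.
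\end{prop}

\begin{proof}
We first show that $X^2u=0$ whenever $[X,[X,Y]]$ is a multiple of $X$. Take $s=XYu$, $t=YXu$ and $X^2u=\alpha Xu+cu$. The plane spanned by $u,Xu$ is stable under $X$. Applying $[X,[X,Y]]=X^2Y-2XYX+YX^2$ to $u$ gives
\[
X\sigma\equiv\alpha t+cYu \pmod{u,Xu}.
\]
Since $\ip\sigma\sigma$ is constant, $\alpha=0$. Hence $X^2\sigma\equiv cs\pmod{F_1}$. Applying the same operator to $Xu$ gives $X^2t\equiv c\sigma'\pmod{F_1}$. From $\ip t\sigma=3$ and $\ip t{X\sigma}=0$ we get $\ip{Xt}\sigma=0$. Differentiating the last two equalities, we find
\[
-3c=\ip{X^2t}{\sigma}=-\ip{Xt}{X\sigma}=\ip t{X^2\sigma}=c.
\]
So $c=0$, as claimed.

For each component $u_j$ of $u$ there is a unique contact vector field $K_j\equiv u_j[X,Y]\pmod{\f^{-1}}$. By~\eqref{gram}, rescaling or interchanging $X,Y$ changes $K_j$ at most by a sign. Choose independent first integrals $z,v$ of $X$ with $Yz\neq0$, and put $p=Yv/Yz$. After rescaling,
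\[
X=\partial_p,\qquad Y=\partial_z+p\,\partial_v+f(z,v,p)\,\partial_p,\qquad [X,[X,Y]]=f_{pp}X.
\]
The generating function $u_j$ of $K_j$ is therefore affine in $p$, which means that $K_j$ preserves $\R X$. Interchanging the roles of $X$ and $Y$, we see that it also preserves $\R Y$.

Thus $v''=f(z,v,v')$ has eight independent point symmetries, and by (B) we may take $f=0$. Now $X,Y$ generate a Heisenberg algebra, and the first step gives $X^2u=Y^2u=0$. This is the system of the $SL(3,\R)$-orbit of $\phi$. So $\hf$ contains $\fsl(3,\R)$, and $\dim\hf\le8$ by (B).
\end{proof}

\section{Transitive structures and their stabilizers}\label{s:trans}

From now on $\hf$ is transitive. Each of $a,b$ then vanishes everywhere or nowhere. By Proposition~\ref{p:flat}, and after interchanging $X$ and $Y$ if necessary, \emph{we assume $b\ne0$}. Let $\hf^0$ be the stabilizer of $o$. The letters $X,Y$ will now denote elements of $\hf$ whose values in $T_oM=\hf/\hf^0$ span the two asymptotic lines.

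\begin{prop}\label{p:stab}
Either $\hf^0=0$, or $a=0$, $\hf^0=\R H$, and $X,Y$ can be chosen so that $\hf$ has a basis $H,X,Y,T$ whose non-zero brackets are
\begin{equation}\label{cayley}
[X,Y]=T,\quad[H,X]=-2X,\quad[H,Y]=-Y,\quad[H,T]=-3T.
\end{equation}
In both cases $\hf$ has a simply transitive subalgebra.
\end{prop}

\begin{proof}
Put $Z=[X,Y]$ and $\hf^{-1}=\hf^0+\R X+\R Y$. An element $A\in\hf^0$ acts on the asymptotic lines by scalars $\lambda(A),\mu(A)$, and on $\hf/\hf^{-1}$ by their sum. By~\eqref{weights}, $\lambda=2\mu$, and if $a\ne0$ then also $\mu=2\lambda$, so that $\mu=0$.

We claim that $\mu$ is injective. Let $\mu(A)=0$. Then $A_1=[A,X]$ and $A_2=[A,Y]$ lie in $\hf^0$, and $[A,\hf]\subset\hf^{-1}$. The Jacobi identity gives $[A,Z]\equiv\mu(A_1)Y-\lambda(A_2)X$ modulo $\hf^0$. Hence, modulo $\hf^{-1}$,
\begin{align*}
0&\equiv[A,[X,Z]]\equiv(\lambda+2\mu)(A_1)Z=4\mu(A_1)Z,\\
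0&\equiv[A,[Y,Z]]\equiv(2\lambda+\mu)(A_2)Z=5\mu(A_2)Z.
\end{align*}
So $\ker\mu$ is an ideal of $\hf$ contained in $\hf^0$. It acts trivially on $M$ and is therefore zero.

If $\hf^0\ne0$, it follows that $a=0$ and $\hf^0=\R H$ with $\mu(H)=-1$. The eigenvalues of $\ad H$ are $0,-1,-2,-3$. Choosing $X,Y$ to be eigenvectors gives~\eqref{cayley}.
\end{proof}

\section{Simply transitive algebras of symmetries}\label{s:simple}

\subsection{Setup}
Let $\fs\subset\hf$ be simply transitive, and take $X,Y\in\fs$. Put
\[
m=-\tfrac14\tr\ad_\fs X,\qquad n=-\tfrac14\tr\ad_\fs Y,\qquad T=(X+m)Y-(Y+n)X\in\fs.
\]
Then $\tr\ad T=0$, and these three traces force the brackets to have the form
\begin{equation}\label{lie}
\begin{aligned}
[X,Y]&=T-mY+nX,\\
[X,T]&=-3mT+kY+rX,\\
[Y,T]&=-3nT-lX-rY
\end{aligned}
\end{equation}
with constants $k,l,r$. Since $\tr\ad$ vanishes on the last two brackets,
\begin{equation}\label{jac}
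mr+nk=0,\qquad nr+ml=0.
\end{equation}
We use~\eqref{jac} freely below.

Identify $M$ locally with the group of $\fs$. A vector $u$ spanning $F_0(o)$ extends to an equivariant section of $F_0$. A word in the left-invariant fields $X,Y$ acts on this section as the same word in the matrices $X,Y$ acts on the vector $u$. So the problem becomes one of linear algebra in $V$, and we write $F_i$ for $F_i(o)$.

\begin{prop}\label{p:normal}
The system of $\varphi$ is
\begin{equation}\label{normal}
\begin{aligned}
(X-m)(X-3m)u&=a(Y-3n)u+ku,\\
(Y-n)(Y-3n)u&=b(X-3m)u+lu,
\end{aligned}
\end{equation}
and the constants satisfy, besides~\eqref{jac},
\begin{gather}
5r=mn-ab,\label{c3}\\
k(r+3mn)=l(r+3mn)=0,\label{c4}\\
k(k-3m^2)=0\quad\text{if }a=0.\label{c6}
\end{gather}
Conversely, any constants with $b\ne0$ satisfying~\eqref{jac} and \eqref{c3}--\eqref{c6} arise in this way from an osculating embedding of $\fsl_3$-type.
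\end{prop}

The proof takes up the rest of this section. Its steps are labelled by degree, where $a,b,m,n$ have degree $1$ and $k,l,r$ have degree $2$. The last two relations in~\eqref{lie} say that the operators
\[
R=(X+3m)T-TX-kY-rX,\qquad R'=TY-(Y+3n)T-lX-rY
\]
vanish. To obtain the converse from the same calculation, we record which value of $R$ is used at each step. Define
\begin{gather*}
x=(X-3m)u,\qquad y=(Y-3n)u,\qquad s=(X-2m)y,\qquad t=(Y-2n)x,\\
\xi=Tx,\qquad \eta=-Ty.
\end{gather*}
Expanding the definition of $T$ gives $Tu=s-t$. Every formula has a \emph{mirror image}, obtained by replacing $T$ with $-T$ and making the exchange
\[
(X,R,x,s,\sigma,\xi,a,m,k)\longleftrightarrow(Y,R',y,t,\sigma',\eta,b,n,l).
\]

\subsection{Degrees 1, 2 and 3}\label{ss:low}
Renaming the coefficients in~\eqref{sys}, write $Xx=\alpha x+ay+cu$ and $Yy=\beta y+bx+du$. By definition,
\begin{align*}
\xi&=(X+m)(t+2nx)-(Y+n)(\alpha x+ay+cu),\\
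Ru&=X(s-t)-\xi-rx-ky.
\end{align*}
So $Ru=0$ gives $X\sigma\equiv(\alpha-m)t\pmod{F_1}$. As $\ip{X\sigma}\sigma=0$, we get $\alpha=m$, and likewise $\beta=n$. With $\delta=ab-mn$ and $g=2nc+ad$, the two formulas become
\begin{equation}\label{Xst}
Xt=\xi+\delta x+cy+gu,\qquad Xs=Xt+\xi+rx+ky.
\end{equation}
Thus $Xt\equiv\xi$ and $Xs\equiv2\xi\pmod{F_1}$. By skew-symmetry, $\xi$ is orthogonal to $u,x,s,t$, and $\ip\xi y=-\ip t{Xy}=-1$. Next,
\begin{align}
Rx&=(X+2m)\xi+a\eta-cs+(c-k)t+mrx-ary-cru,\label{Rx}\\
Ry&=-(X+m)\eta-Ts-kYy-rXy.\label{Ry}
\end{align}
The equation $Rx=0$ gives $X\xi$. Since $X\sigma=(\delta-r)x+(c-k)y+gu$, we obtain
\[
0=\ip{X\xi}\sigma+\ip\xi{X\sigma}=3(k-c)+(k-c).
\]
Hence $c=k$ and likewise $d=l$, which proves~\eqref{normal}. Three more scalar products are
\begin{align*}
0&=\ip{X\xi}t+\ip\xi{Xt}=k+\ip\xi\xi-k,\\
0&=\ip{X\xi}\xi=-a\big(\ip\xi\eta+r\big),\\
0&=\ip{Ry}s=\ip\eta{Xs}-2r=2\ip\xi\eta-\delta-3r.
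\end{align*}
As $b\ne0$, the mirror image of the second line gives $\ip\xi\eta=-r$. The third line then gives $\delta=-5r$, which is~\eqref{c3}.

Let $w$ be the isotropic vector orthogonal to $x,y,s,t,\xi,\eta$ with $\ip uw=1$. In the basis $u,x,y,s,t,\xi,\eta,w$ all scalar products vanish except for~\eqref{gram} and
\begin{equation}\label{gram2}
\ip uw=1,\qquad\ip x\eta=\ip y\xi=-1,\qquad\ip\xi\eta=-r.
\end{equation}
We have found the first six rows of the following table. Its right half lists the scalar products of each row with the first seven basis vectors.
\begin{equation}\label{table}
{\setlength{\arraycolsep}{3pt}
\begin{array}{l|ccccccc}
&u&x&y&s&t&\xi&\eta\\ \hline
Xu=x+3mu&0&0&0&0&0&0&-1\\
Xx=mx+ay+ku&0&0&0&0&0&-a&-m\\
Xy=s+2my&0&0&0&2&1&-2m&0\\
Xs=2\xi-4rx+2ky+gu&0&0&-2&0&0&-2k&2r\\
Xt=\xi-5rx+ky+gu&0&0&-1&0&0&-k&4r\\
X\xi=-2m\xi-a\eta+ks-mrx+ary+kru&0&a&2m&2k&k&0&3mr\\
X\eta=w-m\eta-2rt+4mry+\ep u&1&m&0&-2r&-4r&-3mr&0
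\end{array}}
\end{equation}
The last row, in which $\ep$ is an unknown constant, is forced by skew-symmetry. Skew-symmetry also determines $Xw$. The mirror image of the table describes $Y$. In it $g=2nk+al$ is replaced by $h=2ml+bk$, and $\ep$ by another constant $\ep'$.

\subsection{Degree 4}\label{ss:four}
The table and its mirror image give
\begin{align*}
(X+m)Ys&=w-5rs-2rt+(2ml+h)x+(al-11mr)y+(\ep+kl+4mh)u,\\
(Y+n)Xs&=2w-4rs-4rt+(2bk-4nr)x+(4nk+g)y+(2\ep'+2kl+4ng)u.
\end{align*}
Their difference is $Ts$. Substituting it in~\eqref{Ry}, we find
\begin{equation}\label{Ry2}
Ry=-2(\ep-\ep'+2mbk-2nal)u.
\end{equation}
When this vanishes, the difference reads
\[
Ts=-w+r\sigma-bkx-5mry-(kl+\ep)u.
\]
Its mirror image gives $Tt=w-r\sigma'+aly+5nrx+(kl+\ep')u$. Therefore
\begin{gather*}
T\sigma=3w-3rs+(10nr+bk)x+(5mr+2al)y+(3kl+\ep+2\ep')u,\\
X\sigma=gu-6rx,\qquad TX\sigma=g(s-t)-6r\xi,\qquad Y\sigma=3\eta-3ry+3lx+hu.
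\end{gather*}
For any $v$ we have $\ip{R\sigma}v=-\ip{T\sigma}{(X-3m)v}-\ip{TX\sigma+kY\sigma+rX\sigma}v$. The second product is $0$ for $v=\xi$, and $12r^2-3kl$ for $v=\eta$. Hence
\begin{align}
\ip{R\sigma}\xi&=3kr-abk-25m^2r=8k(r+3mn),\label{Rxi}\\
\ip{R\sigma}\eta&=-2(2\ep+\ep'+9r^2+20mnr+2mbk),\label{Reta}
\end{align}
where we used $m^2r=-mnk$ and~\eqref{c3}. Equation~\eqref{Rxi} and its mirror image prove~\eqref{c4}. Equation~\eqref{Reta} and its mirror image determine $\ep$ and $\ep'$:
\begin{equation}\label{eps}
2\ep+\ep'+2mbk=\ep+2\ep'+2nal=-9r^2-20mnr.
\end{equation}
Note that~\eqref{eps} makes~\eqref{Ry2} vanish.

We can now solve~\eqref{jac}, \eqref{c3} and~\eqref{c4}. Suppose that $a\ne0$. If $r=-3mn$, then $ab=16mn\ne0$, and~\eqref{jac} gives $k$ and $l$. Otherwise $k=l=0$ and $mr=nr=0$. So there are three possibilities:
\begin{equation}\label{II}
\begin{aligned}
&(II_0)&&m=n=k=l=0,\quad 5r=-ab;\\
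&(II_1)&&16mn=ab,\quad k=3m^2,\quad l=3n^2,\quad r=-3mn;\\
&(II_2)&&mn=ab,\quad k=l=r=0.
\end{aligned}
\end{equation}
Suppose that $a=0$. Then $mn=5r$, so~\eqref{c4} gives $kr=0$. Multiplying $mr+nk=0$ by $nr$ gives $r^3=0$. The three conditions are thus equivalent to
\begin{equation}\label{I}
r=mn=nk=ml=0.
\end{equation}

\subsection{Degrees 5 and 6}
Now start from any constants with $b\ne0$ that satisfy~\eqref{jac}, \eqref{c3} and~\eqref{c4}. Define a scalar product on $\R^8$ by~\eqref{gram} and~\eqref{gram2}, and $\ep,\ep'$ by~\eqref{eps}. Define skew-symmetric operators $X,Y$ by~\eqref{table} and its mirror image; this is possible because the matrix in~\eqref{table} is skew-symmetric. Define $T,R,R'$ as before. We shall prove that
\begin{equation}\label{goal}
R=R'=0\quad\Longleftrightarrow\quad\text{\eqref{c6} holds}.
\end{equation}

Read backwards, the formulas of Subsection~\ref{ss:low} give $Tu=s-t$, $Tx=\xi$, $Ty=-\eta$ and $Ru=Rx=0$. Subsection~\ref{ss:four} gives $Ry=0$ and $R\sigma\perp\xi,\eta$. The mirror statements hold for $R'$. The Jacobi identity for $X,Y,T$ yields
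\[
[Y,R]+[X,R']=4m[Y,T]-4n[X,T],
\]
which by~\eqref{jac} is the Bianchi identity
\begin{equation}\label{bianchi}
(\ad Y+4n)R+(\ad X+4m)R'=0.
\end{equation}
Applying it to $x$ gives $Rt=0$.

Identify $\fso(V)$ with $\wedge^2V$ by $(v\wedge v')z=\ip{v'}zv-\ip vzv'$. Since $R$ kills $F_1+\R t$, it lies in the exterior square of $(F_1+\R t)^\perp=F_1+\R\sigma'$. Moreover, $R\sigma$ is orthogonal to $F_1,t,\sigma,\xi,\eta$, so it is a multiple of $u$. Thus
\[
R=\gamma_1\,\sigma'\wedge u+\gamma_2\,x\wedge y+\gamma_3\,x\wedge u+\gamma\,y\wedge u,
\]
and $R'$ has the mirror form with primed coefficients. As $X\sigma,Y\sigma'\in F_1$, the identity~\eqref{bianchi} reads, modulo $\wedge^2F_1$,
\[
\gamma_1\sigma'\wedge(y+7nu)+t\wedge(\gamma_2y+\gamma_3u)
+\gamma_1'\sigma\wedge(x+7mu)+s\wedge(\gamma_2'x+\gamma_3'u)\equiv0.
\]
The coefficients of $y$, of $x$ and then of $u$ show that all $\gamma_i,\gamma_i'$ vanish. So $R=\gamma\,y\wedge u$ and $R'=\gamma'x\wedge u$, and~\eqref{bianchi} reduces to
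\begin{equation}\label{two}
8n\gamma+a\gamma'=0,\qquad b\gamma+8m\gamma'=0.
\end{equation}
If $a\neq0$, the determinant $64mn-ab$ is non-zero in each case of~\eqref{II}. Hence $R=R'=0$.

Let $a=0$. By~\eqref{two}, $R=R'=0$ if and only if $\gamma'=\ip{R'\eta}w$ vanishes. By~\eqref{I} and~\eqref{eps} we have $g=0$, $h=bk$, $\ep=-\frac43mh$, $\ep'=\frac23mh$, and
\begin{gather*}
X\xi=ks-2m\xi,\qquad X\eta=w-m\eta+\ep u,\qquad Y\xi=w-n\xi+\ep'u,\\
Y\eta=lt-2n\eta-b\xi,\qquad Yw=-3nw+l\xi-\tfrac13h(s+t)+\ep'y.
\end{gather*}
Substituting in the definition of $T$ and using~\eqref{I}, we get
\[
T\eta=-\tfrac13h\sigma'+(kl+\tfrac23mh)y,\qquad\ip{T\xi}w=6m\ep'-kh=h(4m^2-k).
\]
Now $R'\eta=-bT\xi+lTt-(Y+5n)T\eta-lX\eta$, and $Y\sigma'=hu$. Taking the coefficient of $u$ gives
\[
\gamma'=-bh(4m^2-k)+kl^2+\big(\tfrac13h^2-kl^2\big)=\tfrac43b^2k(k-3m^2).
\]
This proves~\eqref{goal}, and in particular the necessity of~\eqref{c6}.

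Finally, suppose that~\eqref{c6} holds. Then $X,Y,T$ span a Lie algebra with the brackets~\eqref{lie}. The basis $u,x,y,s,t,\xi-rx,\eta,w$ has the same Gram matrix as~\eqref{model}, so we may identify the two bases. By~\eqref{table}, $X$ and $Y$ send $F_i$ to $F_{i+1}$ and induce $\ad e_1$ and $\ad e_2$ on the graded space. The local orbit of the flag is therefore an osculating embedding of $\fsl_3$-type, and its system is~\eqref{normal}. This completes the proof of Proposition~\ref{p:normal}.\qed

\section{Parameters with an additional symmetry}\label{s:special}

\begin{prop}\label{p:special}
The embedding~\eqref{normal} has $\hf\ne\fs$ if and only if $a=0$ and
\begin{equation}\label{special}
n=k=l=0\qquad\text{or}\qquad m=k=0,\quad l=-\tfrac{21}{25}n^2.
\end{equation}
In these cases it is equivalent to $(I_0)$, and $\hf$ is the algebra~\eqref{cayley}.
\end{prop}

\begin{proof}
Rescaling $X$, we may assume that $b=6$. If $\hf\ne\fs$, then $a=0$ and $\hf$ is the algebra~\eqref{cayley}, whose basis we now write as $H,X_0,Y_0,T_0$. Its Heisenberg subalgebra has $m=n=k=l=0$, so Proposition~\ref{p:normal} gives the system $(I_0)$. Conversely, $(I_0)$ does have a fourth symmetry. By~\eqref{table}, the operator $H=\operatorname{diag}(3,1,2,0,0,-2,-1,-3)$ is skew-symmetric, preserves the flag and satisfies~\eqref{cayley}.

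The constants determine the embedding, by Propositions~\ref{p:unique} and~\ref{p:normal}. So it remains to list the constants of all simply transitive subalgebras of~\eqref{cayley}. Such a subalgebra is generated by $X=X_0+\lambda H$ and $Y=Y_0+\mu H$, and this change of generators does not affect $a,b$. For $Z=[X,Y]=T_0-\lambda Y_0+2\mu X_0$ we have
\[
[X,Z]+4\lambda Z+3\lambda^2Y-4\lambda\mu X=-\lambda^2\mu H.
\]
Hence $\lambda\mu=0$. Every such pair does give a subalgebra, namely the span of $X,Y,T_0$.

By~\eqref{lie}, the characteristic polynomials of $\ad X$ and $\ad Y$ are
\[
z\big((z+m)(z+3m)-k\big)\qquad\text{and}\qquad z\big((z+n)(z+3n)-l\big).
\]
If $\mu=0$, they equal $z(z+\lambda)(z+3\lambda)$ and $z^3$, so $m=\lambda$ and $n=k=l=0$. If $\lambda=0$, they equal $z^3$ and $z(z+2\mu)(z+3\mu)$, so $m=k=0$, $n=\frac54\mu$ and $l=3n^2-6\mu^2=-\frac{21}{25}n^2$.
\end{proof}

\section{Summary and proof of the theorem}\label{s:summary}

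The case $a=b=0$ gives $(O)$, by Proposition~\ref{p:flat}. By Propositions~\ref{p:stab} and~\ref{p:normal}, the other transitive embeddings are exactly those given by~\eqref{normal}, subject to~\eqref{II}, or to~\eqref{I} and~\eqref{c6}. Put
\[
Z_1=X,\qquad Z_2=Y,\qquad P_1=2m,\qquad P_2=2n.
\]

\smallskip\noindent\textbf{Case I: $a=0$.}
Normalize $b=6$. The remaining rescalings $(X,Y)\mapsto(\tau^2X,\tau Y)$ multiply $m,n,k,l$ by $\tau^2,\tau,\tau^4,\tau^2$.

If $m\ne0$, then $n=l=0$, and $k=0$ or $k=3m^2$. The first value gives $(I_0)$, by Proposition~\ref{p:special}. For the second we scale $m$ to $\mp\frac12$ and obtain $(I_2)$.

If $m=0$, then $k=0$, and the system is
\[
Z_1^2u=0,\qquad Z_2^2u=6Z_1u+2P_2Z_2u-\big(\tfrac{24}{25}P_2^2+\Delta\big)u,\qquad\Delta=-l-\tfrac{21}{25}n^2.
\]
For $\Delta=0$ it is equivalent to $(I_0)$, by Proposition~\ref{p:special}. Otherwise we scale $\Delta$ to $\pm1$ and obtain $(I_1)$.

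\smallskip\noindent\textbf{Case II: $a\ne0$.}
By~\eqref{weights}, a unique real rescaling gives $a=-6$ and $b=6$. Then~\eqref{normal} reads
\begin{align*}
(Z_1-P_1)^2u&=-6(Z_2-P_2)u+(\tfrac14P_1^2+k+3P_2)u,\\
(Z_2-P_2)^2u&=6(Z_1-P_1)u+(\tfrac14P_2^2+l-3P_1)u,
\end{align*}
and the three cases of~\eqref{II} are the last three rows of Theorem~\ref{main}.

\smallskip
The brackets of $Z_1=X$ and $Z_2=Y$ are given by~\eqref{lie} with the following constants.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|cc|ccccc|}
\hline
&a&b&m&n&k&l&r\\ \hline
(O)&0&0&0&0&0&0&0\\
(I_0)&0&6&0&0&0&0&0\\
(I_1)&0&6&0&\frac12P_2&0&-\frac{21}{100}P_2^2\mp1&0\\
(I_2)&0&6&\mp\frac12&0&\frac34&0&0\\
(II_0)&-6&6&0&0&0&0&\frac{36}5\\
(II_1)&-6&6&\frac12P_1&\frac12P_2&\frac34P_1^2&\frac34P_2^2&\frac{27}4\\
(II_2)&-6&6&\frac12P_1&\frac12P_2&0&0&0\\ \hline
\end{array}
\]

The symmetry algebras of $(O)$ and $(I_0)$ were found in Propositions~\ref{p:flat} and~\ref{p:special}. In the other five rows $\hf=\fs$, by Proposition~\ref{p:special}. For $(II_0)$ the brackets~\eqref{lie} are those of $\fsl(2,\R)$. For $(I_1)$ the elements $X,T$ span an abelian ideal, so $\fs$ is solvable. For $(I_2)$, $(II_1)$ and $(II_2)$ we have $\tr\ad X\ne0$, so the 3-dimensional algebra $\fs$ is not simple and is therefore solvable.

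By Proposition~\ref{p:unique}, each system has an 8-dimensional solution space and determines its embedding up to $L$. Theorem~\ref{main} is proved.\qed

\begin{thebibliography}{99}

\bibitem{DDKR} F.~Dillen, B.~Doubrov, B.~Komrakov, M.~Rabinovich, \emph{Homogeneous surfaces in the three-dimensional projective geometry}, J. Math. Soc. Japan \textbf{52} (2000), 199--230.

\bibitem{DSV} F.~Dillen, T.~Sasaki, L.~Vrancken, \emph{The classification of projectively homogeneous surfaces II}, Osaka J. Math. \textbf{35} (1998), 117--146.

\bibitem{DK} B.~Doubrov, B.~Komrakov, \emph{Classification of homogeneous submanifolds in homogeneous spaces}, Lobachevskii J. Math. \textbf{3} (1999), 19--38.

\bibitem{DMM} B.~Doubrov, Y.~Machida, T.~Morimoto, \emph{Extrinsic geometry and linear differential equations}, SIGMA \textbf{17} (2021), 061, 60 pp.

\bibitem{DM} B.~Doubrov, T.~Morimoto, \emph{Extrinsic geometry and linear differential equations of $\fsl_3$-type}, arXiv:2308.06169.

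\bibitem{H} J.~E.~Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer, 1972.

\bibitem{Ma} Y.~Matsumoto, \emph{The CR Killing operator and Bernstein--Gelfand--Gelfand construction in CR geometry}, arXiv:2205.11022.

\bibitem{NS} K.~Nomizu, T.~Sasaki, \emph{On the classification of projectively homogeneous surfaces}, Results Math. \textbf{20} (1991), 698--724.

\bibitem{O} P.~J.~Olver, \emph{Equivalence, Invariants, and Symmetry}, Cambridge University Press, 1995.

\bibitem{W} E.~J.~Wilczynski, \emph{Projective differential geometry of curved surfaces (first memoir)}, Trans. Amer. Math. Soc. \textbf{8} (1907), 233--260.

\end{thebibliography}

\end{document}
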